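\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\ve}{\varepsilon}
\newcommand{\psido}{$\Psi$DO}
\newcommand{\psidos}{$\Psi$DOs}
\DeclareMathOperator{\Res}{Res}
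\DeclareMathOperator{\TR}{TR}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\dvg}{div}

\begin{document}

\title[Traces of fixed order on noncommutative tori]{Traces on Pseudodifferential Operators of Fixed Order on Noncommutative Tori.\\ Uniqueness Results and a Liouville Exception}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the span of the commutators of pseudodifferential operators of any two given orders on any noncommutative torus, for both classical and log-polyhomogeneous symbols. This classifies the traces, pre-traces and hypertraces on operators of a fixed order, with no continuity assumption. They are combinations of leading symbol traces with either the noncommutative residue or the canonical trace, with exactly one exception. The algebra of zeroth order operators on a $2$-torus whose parameter is a Liouville number carries an infinite-dimensional space of further traces, which we describe completely. These results strengthen the uniqueness theorems of Ponge and settle the two problems raised in his paper.
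\end{abstract}

\maketitle

\section{Introduction}

Two traces play a distinguished role in the calculus of classical pseudodifferential operators (\psidos) on a closed manifold. The noncommutative residue of Guillemin~\cite{Gu} and Wodzicki~\cite{Wo1} is defined in integer orders, and the canonical trace of Kontsevich--Vishik~\cite{KV} in non-integer orders. On a connected manifold of dimension at least~$2$, each of them spans the space of traces on its domain (see~\cite{Le, MSS, Po10}).

Once the order is bounded, one must also allow the leading symbol traces of Paycha--Rosenberg~\cite{PR}, which factor through the principal symbol. Wodzicki~\cite{Wo2} showed that these and the residue span all traces on zeroth order operators (see also~\cite{LP, Po10}). Lesch--Neira~\cite{LN} treated every real order $q$. They classified the \emph{hypertraces} and the \emph{pre-traces} on $\Psi^q$, that is, the linear forms that vanish on $[\Psi^0,\Psi^q]$ and on $[\Psi^{q/2},\Psi^{q/2}]$, respectively. In another direction, Lesch~\cite{Le} constructed higher residues for log-polyhomogeneous operators and showed that the algebra of all such operators of integer order has no nonzero trace.

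For the calculus of Connes~\cite{Co80} and Baaj~\cite{Ba} on a noncommutative torus $\T^n_\theta$, the residue is due to Fathizadeh--Wong~\cite{FW}, Fathizadeh--Khalkhali~\cite{FK} and L\'evy--Neira--Paycha~\cite{LNP}. The last paper also constructs the canonical trace. Its uniqueness statements, some of which concern a fixed order, assume either that the functional vanishes in low orders or that it is continuous for the trace norm. Ponge~\cite{Po20} removed these assumptions for the classes of all integer order and all non-integer order operators. He left two problems open: to classify pre-traces and hypertraces in a fixed order without continuity conditions, and to obtain the analogues of Lesch's results. To our knowledge neither has been solved since.

We solve both problems by computing the space $[\Psi^a,\Psi^b]$ for all $a,b\in\C$, all $n\geq2$ and all $\theta$, together with its log-polyhomogeneous version (Theorem~\ref{thm:comm}). The answer is uniform outside the case
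\begin{equation}\label{eq:exc}
 a=b=0,\qquad n=2,\qquad \theta_{12}\ \text{is a Liouville number}.
\end{equation}
If \eqref{eq:exc} fails, the linear forms on $\Psi^{a+b}$ that vanish on $[\Psi^a,\Psi^b]$ are exactly the sums of a leading symbol trace and a multiple of the residue or of the canonical trace, according to the value of $a+b$ (Theorem~\ref{thm:fixed}). In particular, no arithmetic condition on $\theta$ is needed if $n\geq 3$ or $(a,b)\neq(0,0)$. Letting the order grow, we obtain the two uniqueness theorems of~\cite{Po20} under a weaker hypothesis, as well as their log-polyhomogeneous extensions (Theorem~\ref{thm:all}).

In the case \eqref{eq:exc} the analogue of Wodzicki's theorem is false. There are explicit operators of order $-1$ with zero residue that are not sums of commutators in $\Psi^0$ (Example~\ref{ex:Liouville}). The additional traces come from the symbol of degree $-1$, whose $k$-th Fourier coefficient is evaluated in the two directions $\pm k/|k|$. We determine all of them (Theorem~\ref{thm:Liouville}). It has been known since Connes~\cite{Co85} that the traces on the smooth noncommutative torus itself depend on Diophantine properties of $\theta$. That effect is already accounted for by the leading symbol traces. The one found here occurs one order lower, and only in dimension~$2$.

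Like~\cite{LN, Po10, Po20}, we proceed by writing operators as sums of commutators. The arguments of~\cite{LNP, Po20} use the derivations $\delta_j$ to discard the nonzero Fourier modes of a symbol. These derivations have order~$1$, so a hypertrace gives no direct control over them. We replace them in three steps. An algebraic identity handles the orders $\leq q-2$, where $q=a+b$. In order $q-1$, commutators with Fourier multipliers remove everything except the values in the directions $\pm k/|k|$. These values are then reached by combinations of commutators with the generators $U_j$ in which the small divisors cancel. The last step fails exactly in the case \eqref{eq:exc}.

Sections~\ref{sec:tori} and~\ref{sec:psido} fix the notation for noncommutative tori and their \psidos, and Section~\ref{sec:res} defines the residues and the canonical trace. Section~\ref{sec:comm} constructs sums of commutators, and Section~\ref{sec:structure} describes the commutator spaces. The classification of traces is derived in Section~\ref{sec:unique}. Two computations, Lemmas~\ref{lem:diff} and~\ref{lem:kappa}, are deferred to Sections~\ref{sec:proofdiff} and~\ref{sec:proofkappa}.

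\section{Noncommutative tori}\label{sec:tori}

Fix $n\geq2$ and a real antisymmetric $n\times n$ matrix $\theta$. A family indexed by lattice points in a Fr\'echet space is \emph{rapidly decreasing} if each continuous seminorm of its $k$-th term is $O(|k|^{-M})$ for every $M$. We write $\cS_*$ for the space of rapidly decreasing scalar sequences on $\Z^n\setminus0$, and $\hat k=k/|k|$. The dot product on $\C^n$ is bilinear.

The smooth noncommutative torus $\cA_\theta$ is the algebra of series $\sum u_kU^k$ with $(u_k)_{k\in\Z^n}$ rapidly decreasing. Here $U^k=U_1^{k_1}\cdots U_n^{k_n}$, and the unitaries $U_j$ satisfy $U_lU_j=e^{2\pi i\theta_{jl}}U_jU_l$ (see~\cite{HLP1}). For $p,l\in\Z^n$ we thus have
\begin{equation}\label{eq:weyl}
 U^pU^l=c(p,l)U^{p+l},\quad |c(p,l)|=1,\qquad U^lU^p=e^{2\pi i\,p\cdot\theta l}\,U^pU^l.
\end{equation}
The canonical derivations are given by $\delta_jU^k=k_jU^k$.

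Let $x(k)\in[-\frac12,\frac12)^n$ be the representative of $\theta k$ modulo $\Z^n$, and put
\[
 \ve(k)=|x(k)|,\qquad \lambda_j(k)=e^{2\pi i x_j(k)},\qquad \mu_j(k)=\lambda_j(k)-1 .
\]
The vector $\mu(k)\in\C^n$ satisfies
\begin{equation}\label{eq:mu}
 4\ve(k)\leq|\mu(k)|\leq2\pi\ve(k).
\end{equation}
We write $\ve\cS_*$ for the space of sequences $(\ve(k)z_k)$ with $z\in\cS_*$.

Suppose that $n=2$, and let $\|\cdot\|$ denote the distance to $\Z$. Then $\ve(k)^2=\|k_1\theta_{12}\|^2+\|k_2\theta_{12}\|^2$. The number $\theta_{12}$ is \emph{Liouville} if there are integers $2\leq d_1<d_2<\cdots$ such that
\begin{equation}\label{eq:Liouville}
 0<\|d_j\theta_{12}\|\leq d_j^{-j}\qquad\text{for all } j.
\end{equation}
If it is not Liouville, for instance if it is rational, then $1/\ve$ grows at most polynomially on $\{\ve\neq0\}$.

\section{Pseudodifferential operators on noncommutative tori}\label{sec:psido}

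\subsection{Symbols}
Let $S^\gamma_{1,0}$ be the Fr\'echet space of smooth functions on $\R^n$ with $\partial^\alpha f=O(\langle\xi\rangle^{\gamma-|\alpha|})$ for all $\alpha$, where $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. Fix $\chi\in C_c^\infty(\R^n)$ equal to $1$ near $0$.

\begin{Definition}[cf.~\cite{Le}]
For $q\in\C$ and an integer $r\geq0$, the space $S^{q,r}$ consists of the smooth functions $f$ on $\R^n$ for which there are smooth functions $f^{(q-j,m)}$ on $\R^n\setminus0$, homogeneous of degree $q-j$, such that
\[
 f-(1-\chi)\sum_{0\leq j<J}\ \sum_{0\leq m\leq r}f^{(q-j,m)}\log^m|\xi|\ \in\ S^{\Re q-J+1/2}_{1,0}\qquad\text{for all } J\geq0 .
\]
For classical symbols we write $S^q=S^{q,0}$ and $f^{(q-j)}=f^{(q-j,0)}$.
\end{Definition}

The seminorms of these remainders and the $C^\infty(\bS^{n-1})$-seminorms of the components make $S^{q,r}$ a Fr\'echet space. Products and derivatives are continuous operations. Put $T_kf=f(\cdot+k)$ and $\Delta_j=T_{e_j}-1$.

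\begin{Lemma}\label{lem:transl}
The following hold.
\begin{enumerate}
\item The map $T_k-1$ sends $S^{q,r}$ to $S^{q-1,r}$, and $T_kf\sim\sum_\alpha k^\alpha\partial^\alpha f/\alpha!$. Each seminorm of $(T_k-1)f$ is bounded by a power of $\langle k\rangle$ times a seminorm of $f$.
\item If $(h_p)$ is rapidly decreasing in $S^{q,r}$, then $\sum_p(T_p-1)h_p=\sum_{j=1}^n\Delta_jg_j$ for some $g_j\in S^{q,r}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The Taylor remainder of order $J$ of $T_kf$ is a combination of the integrals $k^\alpha\int_0^1(1-t)^{J-1}\partial^\alpha f(\cdot+tk)\,dt$ with $|\alpha|=J$. By Peetre's inequality $\langle\xi+tk\rangle^\gamma\leq C_\gamma\langle\xi\rangle^\gamma\langle k\rangle^{|\gamma|}$, their seminorms in $S^{\Re q-J+1/2}_{1,0}$ obey bounds of the stated form. This gives (1).

Telescoping along a shortest lattice path from $0$ to $p$ gives $T_p-1=\sum_j\Delta_jM_{j,p}$, where $M_{j,p}$ is a signed sum of $|p_j|$ translations of length at most $|p|$. By (1), the series $g_j=\sum_pM_{j,p}h_p$ converge in $S^{q,r}$. This gives (2).
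\end{proof}

\subsection{\psidos\ and their Fourier series}
For $f\in S^{q,r}$ define $f(\delta)$ by $f(\delta)U^l=f(l)U^l$. We denote by $\Psi^{q,r}$ the space of operators on $\cA_\theta$ of the form
\begin{equation}\label{eq:P}
 P=\sum_{k\in\Z^n}U^kf_k(\delta),\qquad (f_k)\ \text{rapidly decreasing in } S^{q,r}.
\end{equation}
This is the \psido\ with symbol $\sum f_k(\xi)U^k$. Since Fourier series identify $\cA_\theta$ topologically with the space of rapidly decreasing sequences, $\Psi^q:=\Psi^{q,0}$ is the class $\Psi^q(\T^n_\theta)$ of~\cite{HLP1, HLP2, Po20}. Logarithmic terms appear in this setting in~\cite{FaK, LeePo}. We set $\Psi^{q,-1}=0$.

The operator $P$ determines $f_k$ on $\Z^n$. A symbol that vanishes on $\Z^n$ is a Schwartz function \cite[Section~3.4]{Po20}, so $P$ also determines the homogeneous components of $f_k$. We call $\Pi P=f_0(\delta)$ the \emph{diagonal part} of $P$. The operators with $\Pi P=0$ are called \emph{off-diagonal}, and they form the subspace $\Psi^{q,r}_\circ$.

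Let $A=\sum U^pf_p(\delta)\in\Psi^{a,r}$ and $B=\sum U^lg_l(\delta)\in\Psi^{b,s}$. From $f(\delta)U^l=U^l(T_lf)(\delta)$ and Lemma~\ref{lem:transl} we get $AB\in\Psi^{a+b,r+s}$. If $p+l=k$, then $p\cdot\theta l=p\cdot\theta k$. Hence \eqref{eq:weyl} gives $[A,B]=\sum U^kh_k(\delta)$ with
\begin{equation}\label{eq:comm}
 h_k=\sum_{p+l=k}c(p,l)\Big\{(T_lf_p)\,g_l-e^{2\pi i\,p\cdot x(k)}f_p\,(T_pg_l)\Big\}.
\end{equation}
For $P$ as in \eqref{eq:P} and a scalar symbol $g$ we also have
\begin{align}
 [U_j^{-1}P,U_j]&=\sum_kU^k\big(\lambda_j(k)T_{e_j}f_k-f_k\big)(\delta),\label{eq:adU}\\
 [g(\delta),P]&=\sum_kU^k\big((T_kg-g)f_k\big)(\delta).\label{eq:adg}
\end{align}
For spaces of operators $V$ and $W$, the notation $[V,W]$ means the linear span of the commutators. No closure is taken.

The \emph{principal symbol} of $P\in\Psi^q$ is
\[
 \sigma_q(P)=\sum_kf_k^{(q)}\big|_{\bS^{n-1}}U^k\ \in\ \cB:=C^\infty(\bS^{n-1};\cA_\theta).
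\]
It is multiplicative, and $\sigma_q$ is onto with kernel $\Psi^{q-1}$.

\subsection{Logarithms}
Put $\Lambda=\langle\delta\rangle$ and $L=\log\Lambda$. At infinity, $\log\langle\xi\rangle-\log|\xi|$ is a classical symbol of order $-2$. By Borel's lemma for $\cA_\theta$-valued symbols \cite[Section~3.1]{LNP}, every $P\in\Psi^{q,r}$ can therefore be written as
\begin{equation}\label{eq:logdec}
 P=\sum_{m=0}^rP_mL^m,\qquad P_m\in\Psi^q,
\end{equation}
and the $P_m$ are unique modulo smoothing operators.

The first derivatives of $\log\langle\xi\rangle$ lie in $S^{-1}$, so Taylor's formula and \eqref{eq:adg} give $[L,\Psi^q]\subset\Psi^{q-1}$. It follows that, for $A\in\Psi^a$ and $B\in\Psi^b$,
\begin{equation}\label{eq:logcomm}
 [AL^{m_1},BL^{m_2}]\equiv[A,B]L^{m_1+m_2}\quad\bmod\Psi^{a+b-1,\,m_1+m_2-1}.
\end{equation}

\section{Noncommutative residue and canonical trace}\label{sec:res}

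Both functionals depend only on the diagonal part. For $P\in\Psi^{q,r}$ as in \eqref{eq:P} with $q\in\Z$, we put
\[
 \Res_r(P)=\int_{\bS^{n-1}}f_0^{(-n,r)}.
\]
This is the analogue of Lesch's higher residue~\cite{Le}, up to normalization. The noncommutative residue is $\Res=\Res_0$.

As in~\cite{LNP}, the canonical trace will be a regularized lattice sum. For $\Phi\in C_c^\infty(\R^n)$, Poisson's formula gives $\sum_k\Phi(k/t)=t^n\int\Phi+O(t^{-\infty})$ as $t\to\infty$. Let $\phi\in C_c^\infty(\R^n\setminus0)$ and $f\in S^{q,r}$. Applying this formula to each term in the expansion of $f$, we get
\begin{equation}\label{eq:Poisson}
 \sum_k\phi(k/t)f(k)\sim\sum_{j\geq0}t^{q+n-j}\pi_j(\log t),
\end{equation}
where the $\pi_j$ are polynomials. If $r=0$, then $\pi_0=\int\phi f^{(q)}$.

Now fix $\psi\in C_c^\infty(\R^n)$ equal to $1$ near $0$. The derivative $t\frac{d}{dt}\sum_k\psi(k/t)f(k)$ has the form \eqref{eq:Poisson}, with $\phi=-\xi\cdot\nabla\psi$. By integration,
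\[
 \sum_k\psi(k/t)f(k)=\Sigma(f)+\sum_{(z,m)\neq(0,0)}c_{z,m}\,t^z\log^mt+o(1),
\]
where the sum on the right is finite and $\Re z\geq0$. This defines the constant $\Sigma(f)$, and we set $\TR(P)=\Sigma(f_0)$. If $\Re q<-n$, then $\TR(P)=\sum_kf_0(k)=\Tr(P)$.

\begin{Definition}
On $\Psi^{q,r}$ we put
\[
 \Theta_{q,r}=\begin{cases}\Res_r&\text{if } q\in\Z \text{ and } q>-n,\\ \TR&\text{otherwise,}\end{cases}
\]
and $\Theta_q=\Theta_{q,0}$. For $f\in S^{q,r}$ we abbreviate $\Res_r(f(\delta))$ and $\Theta_{q,r}(f(\delta))$ to $\Res_r(f)$ and $\Theta_{q,r}(f)$.
\end{Definition}

Fix $e\in C_c^\infty(\R^n)$ with $e(0)=1$ and $e=0$ on $\Z^n\setminus0$. Set $P_*=|\bS^{n-1}|^{-1}\Lambda^{-n}L^r$ in the first case of the definition, and $P_*=e(\delta)$ in the second. Then
\begin{equation}\label{eq:Pstar}
 P_*\in\Psi^{q-1,r},\qquad\Theta_{q,r}(P_*)=1 .
\end{equation}

\begin{Remark}
Proposition~\ref{prop:diag} below shows that $\TR$ is a trace on classical operators of non-integer order. It extends $\Tr$, so it is the canonical trace by \cite[Corollary~7.10]{Po20}. For $q=-n$ it is a linear extension of $\Tr$ to $\Psi^{-n}$ which depends on $\psi$. Such an extension is needed in this order on manifolds as well~\cite{LN}.
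\end{Remark}

\section{Pseudodifferential commutators}\label{sec:comm}

Throughout this section $a,b\in\C$, $q=a+b$ and $N=r+s$.

\subsection{Distribution of the orders}
The next lemma is a variant of a lemma of Paycha (see~\cite{LN}).

\begin{Lemma}\label{lem:orders}
We have $[\Psi^0,\Psi^{q,N}]\subset[\Psi^{a,r},\Psi^{b,s}]$.
\end{Lemma}

\begin{proof}
Write $m\leq N$ as $m_1+m_2$ with $m_1\leq r$ and $m_2\leq s$. Then $P_mL^m=(P_m\Lambda^{-b}L^{m_1})(\Lambda^bL^{m_2})$. By \eqref{eq:logdec}, the space $\Psi^{q,N}$ is thus spanned by products $YZ$ with $Y\in\Psi^{a,r}$ and $Z\in\Psi^{b,s}$. For $A\in\Psi^0$ we have $[A,YZ]=[AY,Z]+[ZA,Y]$.
\end{proof}

\subsection{Diagonal operators}
For classical symbols, the following lemma is close to \cite[Lemmas~5.7 and~6.3]{Po20} and to the results of~\cite{LNP} on translation invariant functionals. It is proved in Section~\ref{sec:proofdiff}.

\begin{Lemma}\label{lem:diff}
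Let $f\in S^{q,r}$. There are $g_1,\ldots,g_n\in S^{q,r}$ with $f=\sum\Delta_jg_j$ on $\Z^n$ if and only if $f\in S^{q-1,r}$ and $\Theta_{q,r}(f)=0$.
\end{Lemma}

\begin{Proposition}\label{prop:diag}
Let $\cK=[\Psi^{a,r},\Psi^{b,s}]$. Then $\Pi\cK\subset\cK$, and $\Theta_{q,N}$ vanishes on $\cK$. For $f\in S^{q,N}$, we have $f(\delta)\in\cK$ if and only if $f\in S^{q-1,N}$ and $\Theta_{q,N}(f)=0$.
\end{Proposition}

\begin{proof}
Let $\cD$ be the space of operators $\sum_j(\Delta_jg_j)(\delta)$ with $g_j\in S^{q,N}$. By \eqref{eq:adU} we have $(\Delta_jg)(\delta)=[U_j^{-1}g(\delta),U_j]$, so $\cD\subset\cK$ by Lemma~\ref{lem:orders}. For $k=0$, formula \eqref{eq:comm} reads
\[
 h_0=\sum_p(1-T_p)\big\{c(p,-p)(T_{-p}f_p)\,g_{-p}\big\}.
\]
Lemma~\ref{lem:transl} then gives $\Pi\cK\subset\cD$. Hence $\Pi\cK=\cD\subset\cK$, and the remaining assertions follow from Lemma~\ref{lem:diff}.
\end{proof}

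\subsection{Principal symbols}
For the rest of this section all operators are classical, and $\cK=[\Psi^a,\Psi^b]$. Put
\[
 \cC=\Big\{\sum_k\ve(k)u_kU^k;\ (u_k)\ \text{rapidly decreasing in } C^\infty(\bS^{n-1})\Big\}\subset\cB .
\]
The small divisors enter here as they do in Connes' computation for $\cA_\theta$~\cite{Co85}.

\begin{Lemma}\label{lem:principal}
We have $\sigma_q(\cK)=[\cB,\cB]=\cC$. Every element of $\cC$ is the principal symbol of an off-diagonal operator in $\sum_j[\Psi^q,U_j]$.
\end{Lemma}

\begin{proof}
The first equality holds because the principal symbol is multiplicative and onto. In \eqref{eq:comm} the component of degree $q$ is
\[
 h_k^{(q)}=\sum_{p+l=k}c(p,l)\big(1-e^{2\pi i\,p\cdot x(k)}\big)f_p^{(a)}g_l^{(b)} .
\]
Since $|1-e^{2\pi i\,p\cdot x(k)}|\leq2\pi|p|\ve(k)$, we get $\sigma_q(\cK)\subset\cC$.

Conversely, let $\sigma=\sum\ve(k)u_kU^k\in\cC$. Put $y_{j,k}=\bar\mu_j(k)|\mu(k)|^{-2}\ve(k)u_k$ if $\ve(k)\neq0$, and $y_{j,k}=0$ otherwise. By \eqref{eq:mu} these families are rapidly decreasing. Choose $Y_j\in\Psi^q_\circ$ with $\sigma_q(Y_j)=\sum y_{j,k}U^k$. By \eqref{eq:adU}, the operator $\sum_j[U_j^{-1}Y_j,U_j]$ is off-diagonal with principal symbol $\sum_{j,k}\mu_j(k)y_{j,k}U^k=\sigma$. It lies in $\cK$ by Lemma~\ref{lem:orders}.
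\end{proof}

\subsection{Off-diagonal operators}
Consider the commuting operators $F_0=\Lambda^{-1}$ and $F_j=\delta_j\Lambda^{-1}$, $1\leq j\leq n$. They all belong to $\Psi^0$.

\begin{Lemma}\label{lem:two}
We have $\Psi^{q-2}_\circ\subset\sum_{j=0}^n[F_j,\Psi^q]$.
\end{Lemma}

\begin{proof}
Let $P=\sum_{k\neq0}U^kf_k(\delta)\in\Psi^{q-2}_\circ$. As in \cite[Lemma~5.3]{Po20}, we have $P=\sum_j[\delta_j,Q_j]$ with $Q_j=\sum_{k\neq0}k_j|k|^{-2}U^kf_k(\delta)\in\Psi^{q-2}$. Put $X_j=\Lambda Q_j\Lambda\in\Psi^q$. Then
\[
 [\delta_j,Q_j]=F_jX_jF_0-F_0X_jF_j=[F_j,X_jF_0]-[F_0,X_jF_j].\qedhere
\]
\end{proof}

For $P=\sum U^kf_k(\delta)\in\Psi^{q-1}$ define
\[
 \ev(P)=\Big(f_k^{(q-1)}(\hat k),\ f_k^{(q-1)}(-\hat k)\Big)_{k\neq0}\ \in\ \cS_*^2 .
\]
The map $\ev\colon\Psi^{q-1}_\circ\to\cS_*^2$ is onto. Indeed, given $z=(z^+,z^-)\in\cS_*^2$, the functions
\begin{equation}\label{eq:model}
 \zeta_k(\xi)=\tfrac12|\xi|^{q-1}\Big\{(z_k^++z_k^-)+(z_k^+-z_k^-)\,\frac{\hat k\cdot\xi}{|\xi|}\Big\},\qquad k\neq 0,
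\end{equation}
form a rapidly decreasing family, and
\begin{equation}\label{eq:modelvalues}
 \zeta_k(\pm\hat k)=z_k^\pm,\qquad\nabla\zeta_k(\pm\hat k)=\pm(q-1)z_k^\pm\,\hat k .
\end{equation}

\begin{Lemma}\label{lem:ev}
If $P\in\Psi^{q-1}_\circ$ and $\ev(P)=0$, then $P\in\sum_{j=0}^n[F_j,\Psi^q]$.
\end{Lemma}

\begin{proof}
Write $\sigma_{q-1}(P)=\sum u_kU^k$. Fix $\beta\in C_c^\infty(0,\infty)$ with $\beta(1)=1$, and put $\tilde u_k(\xi)=\beta(|\xi|)u_k(\xi/|\xi|)$. This is a smooth function on $\R^n$ that vanishes on the line $\R k$.

For $\omega\in\bS^{n-1}$ set $t=\hat k\cdot\omega$, $\omega^\perp=\omega-t\hat k$ and $X=\hat k-t\omega$. Then
\[
 u_k(\omega)=\omega^\perp\cdot H_k(\omega),\qquad H_k(\omega)=\int_0^1(\nabla\tilde u_k)(t\hat k+\rho\,\omega^\perp)\,d\rho .
\]
We have $\omega^\perp=(\hat k\cdot X)\omega-tX$. Therefore
\[
 u_k=|k|X\cdot y_k,\qquad\text{where }\ y_k=|k|^{-1}\big((\omega\cdot H_k)\hat k-tH_k\big).
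\]
The $C^M$-norm of $y_k$ is bounded by a multiple of the $C^{M+1}$-norm of $u_k$, uniformly in $k$. So there are $Y_j\in\Psi^q_\circ$, $1\leq j\leq n$, with $\sigma_q(Y_j)=\sum(y_k)_jU^k$.

On the unit sphere, $k\cdot\nabla(\xi_j/|\xi|)$ is the $j$-th coordinate of $|k|X$. By \eqref{eq:adg}, the operator $\sum_j[F_j,Y_j]$ lies in $\Psi^{q-1}_\circ$ and has the same principal symbol as $P$. Lemma~\ref{lem:two} applies to the difference.
\end{proof}

\begin{Proposition}\label{prop:off}
Let $P\in\Psi^{q-1}_\circ$.
\begin{enumerate}
\item If $\ev(P)\in(\ve\cS_*)^2$, then $P\in\cK$.
\item If \eqref{eq:exc} does not hold, then $P\in\cK$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Put $\cE=\ev(\cK\cap\Psi^{q-1}_\circ)$. By Lemmas~\ref{lem:orders} and~\ref{lem:ev}, we have $P\in\cK$ as soon as $\ev(P)\in\cE$. Let $z\in\cS_*^2$, and let $\zeta_k$ be given by \eqref{eq:model}.

If $z\in(\ve\cS_*)^2$, then $\sum\zeta_k|_{\bS^{n-1}}U^k\in\cC$. Lemma~\ref{lem:principal}, applied in order $q-1$, shows that $z\in\cE$. This proves (1).

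For (2) we must show that every $z$ lies in $\cE$. Let $v(k)$ and $w(k)$ be bounded sequences in $\C^n$ such that
\begin{equation}\label{eq:w}
 w(k)\cdot\bar\mu(k)=0 .
\end{equation}
We omit the argument $k$ from now on. Put
\[
 g_k=(1-\chi)(v\cdot\xi)\zeta_k\in S^q,\qquad Y_j=\sum_{k\neq0}\bar\lambda_jw_j\,U^kg_k(\delta)\in\Psi^q_\circ .
\]
We have $\bar\lambda_j(\lambda_jT_{e_j}-1)=\Delta_j-\bar\mu_j$. Hence \eqref{eq:adU} and \eqref{eq:w} give
\[
 C:=\sum_j[U_j^{-1}Y_j,U_j]=\sum_{k\neq0}U^k\Big(\sum_jw_j\Delta_jg_k\Big)(\delta)\ \in\ \cK\cap\Psi^{q-1}_\circ .
\]
The $k$-th coefficient of $\sigma_{q-1}(C)$ is $w\cdot\nabla\big((v\cdot\xi)\zeta_k\big)$. Write $w=w_\parallel\hat k+w_\perp$ and $v=v_\parallel\hat k+v_\perp$, with $w_\perp\cdot k=v_\perp\cdot k=0$. By \eqref{eq:modelvalues},
\begin{equation}\label{eq:mult}
 \ev(C)^\pm_k=\big(w\cdot v+(q-1)w_\parallel v_\parallel\big)z_k^\pm=\big(w_\perp\cdot v_\perp+q\,w_\parallel v_\parallel\big)z_k^\pm .
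\end{equation}
There are four cases.

\emph{Case 1: $n\geq3$.} Choose a unit vector $w$ with $w\cdot\bar\mu=w\cdot k=0$, and take $v=\bar w$. The factor in \eqref{eq:mult} equals $1$, so $z\in\cE$.

\emph{Case 2: $q\neq0$.} Choose any unit vector $w$ satisfying \eqref{eq:w}, and take $v=\bar w_\perp+q^{-1}\bar w_\parallel\hat k$. The factor equals $|w|^2=1$, so $z\in\cE$.

\emph{Case 3: $q=0$ and $a\neq0$.} Choose $Y\in\Psi^b_\circ$ whose principal symbol has coefficients $a^{-1}|k|^{-2}(k\cdot\omega)\zeta_k(\omega)$. By \eqref{eq:adg}, the operator $[\Lambda^a,Y]$ lies in $\cK\cap\Psi^{-1}_\circ$, and its principal symbol has coefficients $(\hat k\cdot\omega)^2\zeta_k(\omega)$. Hence $z\in\cE$.

\emph{Case 4: $n=2$, $a=b=0$, and $\theta_{12}$ is not Liouville.} Write $z=z'+z''$, with $z'$ supported in $\{\ve=0\}$ and $z''$ in $\{\ve\neq0\}$. Where $\ve=0$ the condition \eqref{eq:w} is empty, so the choice made in Case~1 is possible and gives $z'\in\cE$. Since $1/\ve$ grows at most polynomially on $\{\ve\neq0\}$, we have $z''\in(\ve\cS_*)^2\subset\cE$.
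\end{proof}

\section{Structure of the commutator spaces}\label{sec:structure}

In the case \eqref{eq:exc} there is a further obstruction to being a sum of commutators. Note that $\ve(k)>0$ for all $k\neq0$ when $n=2$ and $\theta_{12}$ is irrational.

\begin{Definition}
Suppose that $n=2$ and $\theta_{12}$ is irrational. For $P=\sum U^kf_k(\delta)\in\Psi^0$, let $\kappa^\pm(P)$ be the sequences
\[
 \kappa_k^\pm(P)=f_k^{(-1)}(\pm\hat k)-\frac{x(k)\cdot\nabla f_k^{(0)}(\pm\hat k)}{2\pi i\,\ve(k)^2},\qquad k\in\Z^2\setminus0 .
\]
We write $\kappa=(\kappa^+,\kappa^-)$.
\end{Definition}

The map $\kappa$ agrees with $\ev$ on $\Psi^{-1}$. It vanishes on $\Psi^{-2}$ and on diagonal operators. The sequences $\kappa^\pm(P)$ may be unbounded, but they lie in $\cS_*$ when $\sigma_0(P)\in\cC$. The next lemma is proved in Section~\ref{sec:proofkappa}.

\begin{Lemma}\label{lem:kappa}
If $n=2$ and $\theta_{12}$ is irrational, then $\kappa^\pm([A,B])\in\ve\cS_*$ for all $A,B\in\Psi^0$.
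\end{Lemma}

We can now describe all the commutator spaces.

\begin{Theorem}\label{thm:comm}
Let $a,b\in\C$ and $r,s\geq0$, and put $q=a+b$ and $N=r+s$. An operator $P=\sum_{m\leq N}P_mL^m\in\Psi^{q,N}$ belongs to $[\Psi^{a,r},\Psi^{b,s}]$ if and only if the following conditions hold:
\begin{enumerate}
\item[(i)] $\sigma_q(P_m)\in\cC$ for $m=0,\ldots,N$;
\item[(ii)] $\Theta_{q,N}(P)=0$;
\item[(iii)] in the case \eqref{eq:exc}, $\kappa^\pm(P_N)\in\ve\cS_*$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Put $\cK=[\Psi^{a,r},\Psi^{b,s}]$.

\emph{Necessity.} Condition (i) follows from \eqref{eq:logcomm} and Lemma~\ref{lem:principal}, and (ii) from Proposition~\ref{prop:diag}. By \eqref{eq:logcomm}, the coefficient of $L^N$ in $[A,B]$ is $[A_r,B_s]$ modulo smoothing operators. So (iii) follows from Lemma~\ref{lem:kappa}.

\emph{Reduction to off-diagonal operators.} Assume (i)--(iii). Since $\ve(0)=0$, condition (i) implies $\Pi P\in\Psi^{q-1,N}$. By (ii) and Proposition~\ref{prop:diag} we get $\Pi P\in\cK$. The operator $P-\Pi P=\sum(P_m-\Pi P_m)L^m$ still satisfies (i)--(iii). We may thus assume that all the $P_m$ are off-diagonal.

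\emph{Sufficiency for $N=0$.} By Lemma~\ref{lem:principal} there is an off-diagonal $C\in\cK$ with $P-C\in\Psi^{q-1}_\circ$. If \eqref{eq:exc} fails, then $P-C\in\cK$ by Proposition~\ref{prop:off}(2). If \eqref{eq:exc} holds, then (iii) and Lemma~\ref{lem:kappa} give $\ev(P-C)=\kappa(P)-\kappa(C)\in(\ve\cS_*)^2$, and Proposition~\ref{prop:off}(1) applies.

\emph{Sufficiency in general.} We lower the degree in $L$ one step at a time, starting from $m=N$. Suppose that $P\in\Psi^{q,m}_\circ$ satisfies (i), and also (iii) if $m=N$. It is enough to find $C\in\cK$ such that
\begin{equation}\label{eq:step}
 C\equiv P_mL^m\quad\bmod\Psi^{q-1,m-1}.
\end{equation}
Indeed, $C-\Pi C$ then lies in $\cK$ by Proposition~\ref{prop:diag}. The operator $P-(C-\Pi C)$ lies in $\Psi^{q,m-1}_\circ$ and satisfies (i), and it is zero if $m=0$.

Suppose first that \eqref{eq:exc} fails or that $m=N$. By the classical case, $P_m=\sum_i[A_i,B_i]$ with $A_i\in\Psi^a$ and $B_i\in\Psi^b$. Write $m=m_1+m_2$ with $0\leq m_1\leq r$ and $0\leq m_2\leq s$. By \eqref{eq:logcomm}, the operator $C=\sum_i[A_iL^{m_1},B_iL^{m_2}]$ satisfies \eqref{eq:step}.

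Suppose now that \eqref{eq:exc} holds and $m<N$. Write $m+1=m_1+m_2$ with $0\leq m_1\leq r$ and $0\leq m_2\leq s$. Since $a=b$, we may exchange $r$ and $s$ and assume that $m_1\geq1$. For $Y\in\Psi^0_\circ$ we have
\[
 [L^{m_1},YL^{m_2}]\in\cK,\qquad[L^{m_1},YL^{m_2}]\equiv m_1[L,Y]L^m\quad\bmod\Psi^{-1,m-1}.
\]
Here $[L,Y]\in\Psi^{-1}_\circ$, and its principal symbol is obtained by multiplying the $k$-th coefficient of $\sigma_0(Y)$ by $k\cdot\omega$. By (i) we have $\kappa(P_m)\in\cS_*^2$. As in Case~3 of Proposition~\ref{prop:off}, we can therefore choose $Y$ so that $\ev(m_1[L,Y])=\kappa(P_m)$. The operator $P_m-m_1[L,Y]$ then satisfies the three conditions of the classical case, so it lies in $[\Psi^0,\Psi^0]$. We lift it by means of \eqref{eq:logcomm} as above and add $[L^{m_1},YL^{m_2}]$. The result satisfies \eqref{eq:step}.
\end{proof}

\begin{Remark}
When $a=r=s=0$, the proof uses only commutators with the $U_j$ and the $F_j$. Thus every element of $[\Psi^0,\Psi^q]$ is a sum of $2n+1$ commutators,
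\[
 \sum_{j=1}^n[Y_j,U_j]+\sum_{j=0}^n[F_j,Z_j],\qquad Y_j,Z_j\in\Psi^q .
\]
\end{Remark}

\begin{Example}\label{ex:Liouville}
Let $n=2$, let $\theta_{12}$ be Liouville, and let $(d_j)$ be as in \eqref{eq:Liouville}. For an infinite set $J$ of positive integers put
\[
 P_J=\sum_{j\in J}\|d_j\theta_{12}\|\,U_1^{d_j}\Lambda^{-1}.
\]
The coefficients decrease rapidly, so $P_J\in\Psi^{-1}_\circ$. In particular, $\sigma_0(P_J)=0$ and $\Res(P_J)=0$. However, $\kappa_k^\pm(P_J)=\ve(k)$ for $k=(d_j,0)$ with $j\in J$, and so $\kappa^\pm(P_J)\notin\ve\cS_*$. Hence $P_J\notin[\Psi^0,\Psi^0]$, although $P_J\in[\Psi^a,\Psi^{-a}]$ for every $a\neq0$. The same argument shows that disjoint sets $J$ give operators that are linearly independent modulo $[\Psi^0,\Psi^0]$.
\end{Example}

\section{Uniqueness theorems}\label{sec:unique}

By Lemma~\ref{lem:principal}, the traces on $\cB$ are the linear forms that vanish on $\cC$. If $\varphi$ is such a trace, we call $\varphi\circ\sigma_q$ a \emph{leading symbol trace}. No linear form in this section is assumed to be continuous.

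\subsection{\psidos\ of fixed order}

\begin{Theorem}\label{thm:fixed}
Let $a,b\in\C$ and $r,s\geq0$, and put $q=a+b$ and $N=r+s$. Assume that \eqref{eq:exc} does not hold. A linear form $T$ on $\Psi^{q,N}$ vanishes on $[\Psi^{a,r},\Psi^{b,s}]$ if and only if
\[
 T(P)=c\,\Theta_{q,N}(P)+\sum_{m=0}^N\varphi_m\big(\sigma_q(P_m)\big)
\]
for some $c\in\C$ and some traces $\varphi_0,\ldots,\varphi_N$ on $\cB$. These data are uniquely determined by $T$.
\end{Theorem}

\begin{proof}
Consider the map
\[
 \Psi^{q,N}\longrightarrow\C\oplus(\cB/\cC)^{N+1},\qquad P\longmapsto\big(\Theta_{q,N}(P),\sigma_q(P_0),\ldots,\sigma_q(P_N)\big).
\]
It is onto by \eqref{eq:Pstar}. Its kernel is $[\Psi^{a,r},\Psi^{b,s}]$ by Theorem~\ref{thm:comm}.
\end{proof}

For $\theta=0$ and real orders, the following corollary is the theorem of Lesch--Neira~\cite{LN} for the ordinary torus.

\begin{Corollary}\label{cor:hyper}
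The following hold.
\begin{enumerate}
\item For every $q\in\C$, the pre-traces and the hypertraces on $\Psi^q$ are the same. Unless $q=0$, $n=2$ and $\theta_{12}$ is Liouville, they are exactly the sums of a multiple of $\Theta_q$ and a leading symbol trace.
\item If $a$ is a negative integer, the traces on the algebra $\Psi^a$ are the linear forms whose restriction to $\Psi^{2a}$ is the sum of a multiple of $\Theta_{2a}$ and a leading symbol trace.
\end{enumerate}
\end{Corollary}

\begin{proof}
For $q=0$ the two notions in (1) coincide by definition. The other assertions follow from Theorem~\ref{thm:fixed} with $r=s=0$, applied to the pairs of orders $(0,q)$, $(q/2,q/2)$ and $(a,a)$.
\end{proof}

\subsection{The Liouville case}

\begin{Theorem}\label{thm:Liouville}
Let $n=2$ and let $\theta_{12}$ be Liouville. The traces on the algebra $\Psi^0$ are exactly the linear forms
\begin{equation}\label{eq:exotic}
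 T=c\Res+\varphi\circ\sigma_0+\eta_+\circ\kappa^++\eta_-\circ\kappa^- .
\end{equation}
Here $c\in\C$, $\varphi$ is a trace on $\cB$, and $\eta_\pm$ are linear forms on the space of all sequences on $\Z^2\setminus0$ that vanish on $\ve\cS_*$. The constant $c$ and the restrictions $\eta_\pm|_{\cS_*}$ are determined by $T$. The traces of the form $c\Res+\varphi\circ\sigma_0$ have infinite codimension in the space of all traces.
\end{Theorem}

\begin{proof}
Every form \eqref{eq:exotic} is a trace by Theorem~\ref{thm:comm}. The map
\[
 (\Res,\kappa^+,\kappa^-)\colon\Psi^{-1}\longrightarrow\C\oplus(\cS_*/\ve\cS_*)^2
\]
is onto by \eqref{eq:Pstar} and \eqref{eq:model}. By Theorem~\ref{thm:comm}, its kernel is $\Psi^{-1}\cap[\Psi^0,\Psi^0]$. Hence the restriction of a trace $T$ to $\Psi^{-1}$ equals $c\Res+\eta_+\circ\kappa^++\eta_-\circ\kappa^-$, for a unique $c$ and unique linear forms $\eta_\pm$ on $\cS_*$ vanishing on $\ve\cS_*$.

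Extend $\eta_\pm$ linearly to all sequences. Then $T-c\Res-\eta_+\circ\kappa^+-\eta_-\circ\kappa^-$ is a trace that vanishes on $\Psi^{-1}$, so it comes from a trace on $\Psi^0/\Psi^{-1}=\cB$. Finally, $\cS_*/\ve\cS_*$ has infinite dimension by Example~\ref{ex:Liouville}, which gives the last assertion.
\end{proof}

Together with Corollary~\ref{cor:hyper}, this shows exactly when Wodzicki's theorem on zeroth order operators carries over to $\T^n_\theta$.

\begin{Corollary}
The residue and the leading symbol traces span the space of traces on $\Psi^0(\T^n_\theta)$ if and only if $n\geq3$ or $\theta_{12}$ is not a Liouville number.
\end{Corollary}

\begin{Remark}
The traces $\eta_\pm\circ\kappa^\pm$ vanish on $\Psi^{-2}$, so they are not ruled out by requiring that a trace vanish in low orders. On the other hand, the finitely supported sequences lie in $\ve\cS_*$ and are dense in $\cS_*$. A nonzero $\eta_\pm|_{\cS_*}$ is therefore never continuous.
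\end{Remark}

\subsection{\psidos\ of unbounded order}
Put $\Psi^{q+\Z,r}=\bigcup_{j\in\Z}\Psi^{q+j,r}$.

\begin{Theorem}\label{thm:all}
Let $a,q\in\C$ and $r\geq0$. Let $T$ be a linear form on $\Psi^{q+\Z,r}$ that vanishes on $[\Psi^a,\Psi^{q-a+\Z,r}]$.
\begin{enumerate}
\item If $q\in\Z$, then $T$ is a multiple of $\Res_r$.
\item If $q\notin\Z$, then $T=T(e(\delta))\TR$.
\end{enumerate}
Moreover, the algebra $\bigcup_{r\geq 0}\Psi^{\Z,r}$ has no nonzero trace.
\end{Theorem}

\begin{proof}
Given $P\in\Psi^{q+\Z,r}$, choose $q'\in q+\Z$ such that $\Re q'>0$ and $P\in\Psi^{q'-1,r}$. Since $q'\neq0$, the pair $(a,q'-a)$ does not satisfy \eqref{eq:exc}. By Theorem~\ref{thm:comm} and \eqref{eq:Pstar},
\[
 P-\Theta_{q',r}(P)P_*\in[\Psi^a,\Psi^{q'-a,r}].
\]
The operator $P_*$ does not depend on $q'$, so (1) and (2) follow. A trace on $\bigcup_r\Psi^{\Z,r}$ restricts to a multiple of $\Res_{r+1}$ on $\Psi^{\Z,r+1}$. It therefore vanishes on $\Psi^{\Z,r}$, for every $r$.
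\end{proof}

\begin{Remark}
The constant in (2) is the value of $T$ on one fixed smoothing operator. Hence the case $a=r=0$ contains \cite[Theorems~7.3 and~7.8]{Po20}, and it shows that the trace property is needed there only against operators of order $0$. For $r>0$ we obtain the analogues on $\T^n_\theta$ of the uniqueness and non-existence results of Lesch~\cite{Le}.
\end{Remark}

\section{Proof of Lemma~\ref{lem:diff}}\label{sec:proofdiff}

Write $\Z_{>-n}$ for the set of integers greater than $-n$.

\emph{Step 1: necessity.} Let $g\in S^{q,r}$. By Lemma~\ref{lem:transl} we have $\Delta_jg\in S^{q-1,r}$ and $\Delta_jg\sim\sum_{i\geq1}\partial_j^ig/i!$. In degree $-n$, the coefficient of $\log^r|\xi|$ in a derivative is itself the derivative of a homogeneous function of degree $1-n$. Its integral over $\bS^{n-1}$ is thus zero \cite[Section~2.1]{LN}. Hence $\Res_r(\Delta_jg)=0$ when $q\in\Z$.

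Next, summation by parts and Taylor's formula for $\psi$ give
\begin{equation}\label{eq:parts}
\begin{split}
 \sum_k\psi(k/t)\Delta_jg(k)&=\sum_k\Big\{\psi\Big(\frac{k-e_j}{t}\Big)-\psi\Big(\frac kt\Big)\Big\}g(k)\\
 &\sim\sum_{i\geq1}\frac{(-1)^i}{i!\,t^i}\sum_k(\partial_j^i\psi)(k/t)\,g(k).
\end{split}
\end{equation}
By \eqref{eq:Poisson}, the powers of $t$ that occur here have exponents $q+n-i$ with $i\geq1$. If $q\notin\Z_{>-n}$, none of these exponents is zero, so $\Sigma(\Delta_jg)=0$. A symbol that vanishes on $\Z^n$ is a Schwartz function, and necessity follows.

\emph{Step 2: a solution modulo Schwartz functions.} We use a known fact about divergences (see \cite{Le} and \cite[Section~2.2]{LN}). Let $h=\sum_{m\leq r}h_m\log^m|\xi|$, where the $h_m$ are homogeneous of degree $z$. If $z=-n$, assume that $\int_{\bS^{n-1}}h_r=0$. Then $h$ is the divergence of a vector field of the same form and of degree $z+1$.

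To see this, note that for $u$ homogeneous of degree $z$,
\[
 \dvg\big(\xi\,u\log^m|\xi|\big)=(z+n)\,u\log^m|\xi|+m\,u\log^{m-1}|\xi| .
\]
This settles the case $z\neq-n$ by induction on $m$, and it settles the terms with $m<r$ when $z=-n$. For the remaining term, solve $\Delta_{\bS^{n-1}}v=h_r$ on the sphere, and extend $v$ homogeneously with degree $0$. The vector field $|\xi|^{2-n}\log^r|\xi|\,\nabla v$ has divergence $h_r\log^r|\xi|$.

Now let $f\in S^{q-1,r}$ with $\Theta_{q,r}(f)=0$. Apply the above to the terms of degree $q-1$ of $f$, and multiply the resulting vector field by $1-\chi$. This gives $G_j\in S^{q,r}$ with $f-\sum\Delta_jG_j\in S^{q-2,r}$. We repeat the process in the degrees $q-2,q-3,\ldots$. The degree $-n$ is met only if $q\in\Z_{>-n}$. In that case, by Step~1, the remainder at that stage has the same residue $\Res_r$ as $f$, namely zero. By Borel's lemma we obtain $g_j\in S^{q,r}$ such that $u=f-\sum\Delta_jg_j$ is a Schwartz function.

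\emph{Step 3: the Schwartz remainder.} On $\Z^n$ we have
\[
 u=\sum_pu(-p)T_pe=\Sigma(u)\,e+\sum_p(T_p-1)\big(u(-p)e\big).
\]
By Lemma~\ref{lem:transl}(2), the last sum lies in $\sum_j\Delta_jS^{q,r}$. If $q\notin\Z_{>-n}$, then $\Sigma(u)=\Sigma(f)=0$ by Step~1. This proves the lemma for such $q$.

\emph{Step 4: the case $q\in\Z_{>-n}$.} Since $S^{1-n}\subset S^{q,r}$, it remains to show that $e$ agrees on $\Z^n$ with an element of $\sum_j\Delta_jS^{1-n}$. Put $G_j=(1-\chi)\xi_j|\xi|^{-n}$ and $f'=\sum\Delta_jG_j$. As $\dvg(\xi|\xi|^{-n})=0$ away from the origin, we have $f'\in S^{-n-1}$. By \eqref{eq:parts} and \eqref{eq:Poisson},
\[
 \Sigma(f')=-\int_{\R^n}|\xi|^{-n}\,\xi\cdot\nabla\psi(\xi)\,d\xi=|\bS^{n-1}| .
\]
The case $q=-n$, which was settled in Step~3, applies to $f'-|\bS^{n-1}|e$. It shows that this symbol agrees on $\Z^n$ with an element of $\sum_j\Delta_jS^{-n}$. This gives the required expression for $e$. \qed

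\section{Proof of Lemma~\ref{lem:kappa}}\label{sec:proofkappa}

Let $A=\sum U^pf_p(\delta)$ and $B=\sum U^lg_l(\delta)$ be in $\Psi^0$, and let $h_k$ be given by \eqref{eq:comm}. For $k\neq0$ we use the abbreviations
\[
 x=x(k),\quad\ve=\ve(k),\quad\nu=x/\ve,\quad l=k-p,\quad E_p=e^{2\pi i\,p\cdot x},\quad u_p=c(p,l)f_p^{(0)}g_l^{(0)} .
\]
Expanding \eqref{eq:comm} to second order gives
\begin{align*}
 h_k^{(0)}&=\sum_p(1-E_p)\,u_p,\\
 h_k^{(-1)}&=\sum_pc(p,l)\Big\{(1-E_p)\big(f_p^{(0)}g_l^{(-1)}+f_p^{(-1)}g_l^{(0)}\big)+\big(l\cdot\nabla f_p^{(0)}\big)g_l^{(0)}-E_p\,f_p^{(0)}\big(p\cdot\nabla g_l^{(0)}\big)\Big\}.
\end{align*}

We evaluate all functions at one of the points $\pm\hat k$, and we write $\equiv$ for equality modulo $\ve\cS_*$. The convolution of two rapidly decreasing sequences is rapidly decreasing, even after one of them is multiplied by a power of $|p|$. We also have
\begin{equation}\label{eq:Ep}
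 |1-E_p|\leq2\pi|p|\ve,\qquad\big|1-E_p+2\pi i\ve\,(p\cdot\nu)\big|\leq2\pi^2|p|^2\ve^2 .
\end{equation}

By the first bound, we may replace $E_p$ by $1$ in $h_k^{(-1)}$. By Euler's identity, a homogeneous function of degree $0$ has zero derivative in the direction $k$ at $\pm\hat k$. Hence $l\cdot\nabla f_p^{(0)}=-p\cdot\nabla f_p^{(0)}$ at these points, and so
\[
 h_k^{(-1)}\equiv-\sum_pp\cdot\nabla u_p .
\]
The second bound in \eqref{eq:Ep} gives
\[
 \frac{x\cdot\nabla h_k^{(0)}}{2\pi i\,\ve^2}\equiv-\sum_p(p\cdot\nu)\,\nu\cdot\nabla u_p .
\]
Subtracting, we obtain
\[
 \kappa_k^\pm([A,B])\equiv R_k^\pm:=-\sum_p\big(p-(p\cdot\nu)\nu\big)\cdot\nabla u_p(\pm\hat k),
\]
and the sequences $R^\pm$ are rapidly decreasing.

Since $\theta$ is antisymmetric and $x-\theta k\in\Z^2$, the number $k\cdot x$ is an integer. If $|k|\ve<1$, this integer is zero, so $\nu$ is orthogonal to $k$. Because $n=2$, the vector $p-(p\cdot\nu)\nu$ is then parallel to $k$, and Euler's identity gives $R_k^\pm=0$. If $|k|\ve\geq1$, then $|R_k^\pm|\leq\ve\,|k|\,|R_k^\pm|$. In both cases $|R_k^\pm|/\ve(k)\leq|k|\,|R_k^\pm|$, and therefore $R^\pm\in\ve\cS_*$. \qed

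\begin{thebibliography}{99}

\bibitem{Ba} Baaj S., Calcul pseudo-diff\'erentiel et produits crois\'es de $C^*$-alg\`ebres.~I, II, \textit{C.~R. Acad. Sci. Paris S\'er.~I Math.} \textbf{307} (1988), 581--586, 663--666.

\bibitem{Co80} Connes A., $C^*$-alg\`ebres et g\'eom\'etrie diff\'erentielle, \textit{C.~R. Acad. Sci. Paris S\'er.~A-B} \textbf{290} (1980), A599--A604.

\bibitem{Co85} Connes A., Non-commutative differential geometry, \textit{Publ. Math. IH\'ES} \textbf{62} (1985), 257--360.

\bibitem{FaK} Fathi A., Khalkhali M., On certain spectral invariants of Dirac operators on noncommutative tori, arXiv:1504.01174.

\bibitem{FK} Fathizadeh F., Khalkhali M., Scalar curvature for noncommutative four-tori, \textit{J.~Noncommut. Geom.} \textbf{9} (2015), 473--503.

\bibitem{FW} Fathizadeh F., Wong M.W., Noncommutative residues for pseudo-differential operators on the noncommutative two-torus, \textit{J.~Pseudo-Differ. Oper. Appl.} \textbf{2} (2011), 289--302.

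\bibitem{Gu} Guillemin V., A new proof of Weyl's formula on the asymptotic distribution of eigenvalues, \textit{Adv. Math.} \textbf{55} (1985), 131--160.

\bibitem{HLP1} Ha H., Lee G., Ponge R., Pseudodifferential calculus on noncommutative tori,~I. Oscillating integrals, \textit{Internat.~J. Math.} \textbf{30} (2019), 1950033.

\bibitem{HLP2} Ha H., Lee G., Ponge R., Pseudodifferential calculus on noncommutative tori,~II. Main properties, \textit{Internat.~J. Math.} \textbf{30} (2019), 1950034.

\bibitem{KV} Kontsevich M., Vishik S., Geometry of determinants of elliptic operators, in Functional Analysis on the Eve of the 21st Century, Vol.~1, \textit{Progr. Math.}, Vol.~131, Birkh\"auser, Boston, 1995, 173--197.

\bibitem{LeePo} Lee G., Ponge R., Functional calculus on noncommutative tori,~II. Complex powers, logarithms, and sectorial projections, arXiv:2607.17516.

\bibitem{Le} Lesch M., On the noncommutative residue for pseudodifferential operators with log-polyhomogeneous symbols, \textit{Ann. Global Anal. Geom.} \textbf{17} (1999), 151--187.

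\bibitem{LN} Lesch M., Neira Jim\'enez C., Classification of traces and hypertraces on spaces of classical pseudodifferential operators, \textit{J.~Noncommut. Geom.} \textbf{7} (2013), 457--498.

\bibitem{LP} Lescure J.M., Paycha S., Uniqueness of multiplicative determinants on elliptic pseudodifferential operators, \textit{Proc. Lond. Math. Soc.} \textbf{94} (2007), 772--812.

\bibitem{LNP} L\'evy C., Neira Jim\'enez C., Paycha S., The canonical trace and the noncommutative residue on the noncommutative torus, \textit{Trans. Amer. Math. Soc.} \textbf{368} (2016), 1051--1095.

\bibitem{MSS} Maniccia L., Schrohe E., Seiler J., Uniqueness of the Kontsevich--Vishik trace, \textit{Proc. Amer. Math. Soc.} \textbf{136} (2008), 747--752.

\bibitem{PR} Paycha S., Rosenberg S., Traces and characteristic classes on loop spaces, in Infinite Dimensional Groups and Manifolds, \textit{IRMA Lect. Math. Theor. Phys.}, Vol.~5, de Gruyter, Berlin, 2004, 185--212.

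\bibitem{Po10} Ponge R., Traces on pseudodifferential operators and sums of commutators, \textit{J.~Anal. Math.} \textbf{110} (2010), 1--30.

\bibitem{Po20} Ponge R., Noncommutative residue and canonical trace on noncommutative tori. Uniqueness results, \textit{SIGMA} \textbf{16} (2020), 061, 31~pages, arXiv:1911.12164.

\bibitem{Wo1} Wodzicki M., Noncommutative residue.~I. Fundamentals, in $K$-Theory, Arithmetic and Geometry, \textit{Lecture Notes in Math.}, Vol.~1289, Springer, Berlin, 1987, 320--399.

\bibitem{Wo2} Wodzicki M., Report on the cyclic homology of symbols, preprint, Institute for Advanced Study, Princeton, 1987.

\end{thebibliography}
\end{document}
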